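\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mv}[1]{\xrightarrow{#1}}
\newcommand{\bb}{\mathrel{\underline{\leftrightarrow}_b}}
\newcommand{\bc}{\mathrel{\underline{\leftrightarrow}^c_b}}
\newcommand{\In}{\mathsf{in}}
\newcommand{\pder}{\mathsf{pder}}
\newcommand{\tick}{\checkmark}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sat}{\mathbf{M}}

\title{Axiomatizing Regular Expressions\\ Modulo Branching Bisimilarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Milner's proof system for regular expressions is known to be complete for
strong bisimilarity. This paper extends it with four axioms and one rule
for the silent step $\tau$, and proves the extension sound and complete for
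branching congruence. The theorem covers all regular expressions, with both
$0$ and $1$, and with nested and unguarded iteration. The proof saturates
an expression with the transitions that it can reach through inert
$\tau$-steps. As in van Glabbeek's treatment of prefix iteration by way of
flat iteration, saturation takes place in a richer language and its outcome
is carried back afterwards. The proof has two further features:
\begin{enumerate}
\item It does not rely on the completeness theorem for strong bisimilarity.
A saturated process is split into two smaller ones, which may overlap, and
their solutions are glued together.
\item It does not eliminate $\tau$-cycles. This turns out to be impossible:
modulo branching bisimilarity, unguarded iteration is strictly more
expressive than guarded iteration.
\end{enumerate}
\end{abstract}

\section{Introduction}

Milner \cite{Mi84} interpreted regular expressions as processes and compared
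them up to bisimilarity. He proposed a proof system made of equations and
one rule, which says that a guarded equation $x=yx+z$ has only one solution,
and he asked whether it is complete. A finite set of equations alone does
not suffice \cite{Sew94}. A complete equational system for the binary star
without $0$ and $1$ was given in \cite{FZ94}. Grabmayer and Fokkink
\cite{GF20} proved completeness of Milner's system, suitably adapted, in
the presence of $0$, and Grabmayer \cite{Gr22} answered the original
question affirmatively.

These results concern strong bisimilarity. Verification requires abstraction
from internal activity, for which branching bisimilarity \cite{GW96} is a
standard choice. Its congruence has been axiomatized for languages on either
side of the regular expressions. On one side are the $\mu$-expressions,
which denote all finite-state processes \cite{vG93}. On the other are prefix
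iteration \cite{AFGI96} and flat iteration \cite{vG97}, in which the body of
a star is an action or a sum of actions. To my knowledge, no complete system
for the regular expressions themselves has been published. The difficulty is
that a proof must be conducted within a language that cannot express most
finite process graphs, including some very simple transformations of graphs
that it does express.

The proof here resembles the strategy of van Glabbeek \cite{vG97}, which
has two parts:
\begin{enumerate}
\item saturate terms with derived transitions, until the congruence under
study coincides with strong bisimilarity;
\item do so in a language rich enough to contain the saturated terms, and
transfer the result to the smaller language at the end.
\end{enumerate}
In \cite{vG97} this handles weak and delay congruence, and it is noted that
the reduction does not extend to branching congruence. Below, saturation is
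restricted to \emph{inert} $\tau$-steps, those that stay within an
equivalence class. The richer language consists of systems of equations in
which a loop is described by the set of moves that enter or leave it. Such
sets are analogous to the sums of actions in flat iteration.

\paragraph{Results}
The main result, Theorem~\ref{thm:main}, is that the finite system of
schemes in Table~\ref{tab:axioms} proves exactly the branching congruences
between regular expressions. The expressions contain no variables, as in
Milner's question, and the alphabet is arbitrary.

Most of the work goes into the way back: the saturated
system has to be solved, provably, by regular expressions. I introduce a
class of \emph{constructible} systems, show that saturation always yields
such systems, and solve them by induction on the number of states.
Constructions are a variant of the layered loop structures of \cite{GF20},
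and the overlap that occurs in the induction is the counterpart of the
twin-crystals of \cite{Gr22}. The uniform way in which a loop is left
resembles the orbit property of \cite{BW98}. No theorem from these papers is
used.

For $\mu$-expressions one first removes unguarded recursion \cite{vG93}.
I show that the corresponding step fails for regular expressions. This is
why the proof system has a second fixed point rule.

\paragraph{Outline of the paper}
Section~\ref{sec:language} defines the language and the congruence.
Section~\ref{sec:axioms} presents the axiom system and proves it sound, and
Section~\ref{sec:completeness} proves it complete.
Section~\ref{sec:unguarded} shows that $\tau$-cycles cannot be eliminated.

\section{Regular Expressions with Silent Steps}\label{sec:language}

Let $A$ be a set of observable actions, let $\tau\notin A$, and let $\alpha$
range over $A_\tau=A\cup\{\tau\}$. The \emph{expressions} are given by
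\[
e ::= 0 \mid 1 \mid \alpha \mid e+e \mid e\cdot e \mid e^* .
\]
The dot is usually omitted, and an empty sum is $0$. Termination
$e{\downarrow}$ and the transitions $e\mv{\alpha}e'$ are defined in
Fig.~\ref{fig:sos}.

\begin{figure}[ht]
\[
1{\downarrow}\qquad e^*{\downarrow}\qquad
\frac{e_i{\downarrow}}{(e_1+e_2){\downarrow}}\qquad
\frac{e{\downarrow}\quad f{\downarrow}}{(ef){\downarrow}}\qquad
\alpha\mv{\alpha}1
\]
\[
\frac{e_i\mv{\alpha}e'}{e_1+e_2\mv{\alpha}e'}\qquad
\frac{e\mv{\alpha}e'}{ef\mv{\alpha}e'f}\qquad
\frac{e{\downarrow}\quad f\mv{\alpha}f'}{ef\mv{\alpha}f'}\qquad
\frac{e\mv{\alpha}e'}{e^*\mv{\alpha}e'e^*}
\]
\caption{Operational semantics}\label{fig:sos}
\end{figure}

Let $\pder(e)$ be the set of expressions reachable from $e$ in one or more
steps. It is finite, because $\pder(\alpha)=\{1\}$,
$\pder(e+f)=\pder(e)\cup\pder(f)$,
$\pder(ef)\subseteq\pder(e)f\cup\pder(f)$ and $\pder(e^*)=\pder(e)e^*$.
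Write $p\Rightarrow q$ if there is a possibly empty path of $\tau$-steps
from $p$ to $q$.

\begin{definition}
A symmetric relation $R$ on expressions is a \emph{branching bisimulation}
if, whenever $p\,R\,q$,
\begin{enumerate}
\item $p\mv{\alpha}p'$ implies $q\Rightarrow q_1$ for some $q_1$ with
$p\,R\,q_1$ such that either $q_1\mv{\alpha}q'$ and $p'\,R\,q'$ for some
$q'$, or $\alpha=\tau$ and $p'\,R\,q_1$;
\item $p{\downarrow}$ implies $q\Rightarrow q_1$ for some $q_1$ with
$p\,R\,q_1$ and $q_1{\downarrow}$.
\end{enumerate}
Write $p\bb q$ if some branching bisimulation relates $p$ and $q$.
\end{definition}

Termination is treated here exactly like one more observable action, so the
standard theory applies \cite{GW96,Bas96}. The relation $\bb$ is an
equivalence and is the largest branching bisimulation. It also has the
\emph{stuttering property}: if a path of $\tau$-steps has equivalent end
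points, then all expressions on it are equivalent.

Let $[p]$ be the $\bb$-class of $p$, and record the initial behaviour of $p$
in the set
\[
S(p)=\{(\alpha,[p'])\mid p\mv{\alpha}p'\}\cup\{\tick\mid p{\downarrow}\}.
\]

\begin{definition}
Expressions $p$ and $q$ are \emph{branching congruent}, written $p\bc q$,
if $S(p)=S(q)$.
\end{definition}

This is the usual rooted branching bisimilarity.

\begin{proposition}\label{prop:congruence}
The relation $\bc$ is a congruence.
\end{proposition}
\begin{proof}
For $+$ use $S(p+q)=S(p)\cup S(q)$. If $q\bc q'$, then the symmetric closure
of $\{(pq,p'q')\mid p\bb p'\}\cup{\bb}$ is a branching bisimulation, and so
is that of $\{(pq^*,p'q'^*)\mid p\bb p'\}$. In both relations a step of $p$
is matched by using $p\bb p'$. A step or termination that needs
$p{\downarrow}$ is matched by first moving from $p'$ to an equivalent
terminating expression, and then using $q\bc q'$. The conditions on initial
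behaviour follow from these two bisimulations.
\end{proof}

An expression $e$ is \emph{unguarded} if $e\Rightarrow e'$ for some
terminating $e'$, and \emph{guarded} otherwise. This property is invariant
under $\bb$, and it can be read off from the syntax. The expressions $0$
and $a\in A$ are guarded, and $1$, $\tau$ and $e^*$ are not. A sum is
guarded iff both arguments are, and a product iff at least one is.

\section{The Axiom System}\label{sec:axioms}

Table~\ref{tab:axioms} lists the system $\E$. Its letters
$u,v,w,x,y,z$ stand for arbitrary expressions, and it is used with the rules
of equational logic. It employs the abbreviation
\[
L(y,z):=(\tau(1+z)+y)^*
\]
for a loop whose body can be traversed silently.

\begin{table}[ht]
\[
\begin{array}{|ll@{\qquad}ll|}
\hline
\mathrm{A1} & x+y=y+x & \mathrm{A7} & 0x=0\\
\mathrm{A2} & (x+y)+z=x+(y+z) & \mathrm{A8} & 1x=x\\
\mathrm{A3} & x+x=x & \mathrm{A9} & x1=x\\
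\mathrm{A4} & x+0=x & \mathrm{K1} & x^*=1+xx^*\\
\mathrm{A5} & (x+y)z=xz+yz & \mathrm{K2} & (1+x)^*=x^*\\
\mathrm{A6} & (xy)z=x(yz) & & \\
\mathrm{RSP} & \multicolumn{3}{l|}{\text{from }x=yx+w\text{ infer }x=y^*w
   \quad(y\text{ guarded})}\\
\hline
\mathrm{B} & \multicolumn{3}{l|}{\alpha(\tau(x+y)+x)=\alpha(x+y)}\\
\mathrm{C1} & \multicolumn{3}{l|}{(\tau u+\tau v+w)^*=(\tau(u+v)+w)^*
   \quad(u,v\text{ unguarded})}\\
\mathrm{C2} & \multicolumn{3}{l|}{(\tau(\tau u+v)+w)^*=(\tau(u+v)+w)^*
   \quad(u\text{ unguarded})}\\
\mathrm{FU} & \multicolumn{3}{l|}{L(y,z)=\tau((y+z)L(y,z)+1)+yL(y,z)+1}\\
\mathrm{FRSP} & \multicolumn{3}{l|}{\text{from }x=\tau((y+z)x+w)+yx+w}\\
 & \multicolumn{3}{l|}{\text{infer }x=L(y,z)w\quad(y,z\text{ guarded})}\\
\hline
\end{array}
\]
\caption{The axiom system $\E$}\label{tab:axioms}
\end{table}

The upper half is Milner's system, with guardedness adapted to $\tau$.
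Axiom B is the branching law of \cite{GW96}. Axioms C1 and C2 merge states
that lie on a $\tau$-cycle; they are versions for the star of laws that
\cite{vG93} gives for $\mu$-expressions. The fair unfolding axiom FU removes
the $\tau$-loop that is left after merging. It descends from Koomen's fair
abstraction rule \cite{BBK87}, the fair iteration rule of \cite{BBP94} and
the axiom FT1 of \cite{vG97}. The rule FRSP stands to FU as RSP stands
to~K1.

\begin{proposition}\label{prop:sound}
If $\E\vdash e=f$, then $e\bc f$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:congruence} it suffices to check the entries of the
table. Axioms A1--9 and K1--2 hold up to strong bisimilarity \cite{Mi84},
and B holds because $\tau(x+y)+x\bb x+y$.

For FU, the $\tau$-step of the summand $\tau(1+z)$ takes $L(y,z)$ to an
expression that has a $\tau$-loop and otherwise the same transitions and
termination as $(y+z)L(y,z)+1$. These two expressions are therefore
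branching bisimilar. The other initial steps of the two sides agree.

For C1 and C2, write the equation as $g^*=h^*$. Let the \emph{core} of $g$
consist of the unguarded expressions that $g$ reaches by a nonempty
$\tau$-path. An \emph{exit} of $p$ is a pair $(\alpha,p')$ with
$p\mv{\alpha}p'$, unless $\alpha=\tau$ and $p'$ is unguarded. In both axioms
the cores of $g$ and $h$ are nonempty, and $g$ and $h$ have the same exits.
Moreover, $g$ and its core together have the same exits as $h$ and its core.
The expressions $h'h^*$ with $h'$ in the core of $h$ are mutually reachable
by $\tau$-paths among themselves, and one of them terminates and has all
transitions of $h^*$. The same holds for $g$. Hence the pairs
$(pg^*,ph^*)$, for all $p$, and $(g'g^*,h'h^*)$, for $g'$ and $h'$ in the
respective cores, generate a branching bisimulation. It matches the initial
steps of $g^*$ and $h^*$ one by one.

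For the rules I use the following result of \cite{vG93}: if all free
occurrences of $X$ in a $\mu$-expression $E$ lie under an observable prefix,
then $X=E$ has only one finite-state solution modulo branching congruence.
Encode termination as a fresh observable action. The right-hand side of the
premise of either rule is then a finite process graph in which some nodes
have the summand $x$. By the side condition, none of these nodes is
reachable from the root by $\tau$-steps alone. Up to strong bisimilarity
such a graph is denoted by an $E$ as above \cite{Mi84}. So the premise has
only one solution, and by K1 or FU the expression in the conclusion is one.
\end{proof}

From now on an equation between expressions means provability in $\E$.
Write $x\le y$ for $x+y=y$, and $x\approx y$ for $\tau x=\tau y$.

\begin{lemma}\label{lem:absorb}
If $x\approx y$, then $\alpha x=\alpha y$ and $xz\approx yz$. If
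$x\le y\approx r$, then $\tau r+x\approx r$.
\end{lemma}
\begin{proof}
Axiom B gives $\alpha\tau x=\alpha x$, and with A6 the first statement
follows. For the second,
$\tau(\tau r+x)=\tau(\tau(x+y)+x)=\tau(x+y)=\tau y=\tau r$.
\end{proof}

\section{Completeness}\label{sec:completeness}

The first subsection normalizes stars. The second introduces the saturated
system and shows that completeness follows once that system has a solution.
The third describes the structure of the saturated system, and the fourth
uses this structure to solve it.

\subsection{Normal forms}

An expression is \emph{normal} if each of its starred subexpressions has the
form $y^*$ or $L(y,z)$ with $y$ and $z$ guarded.

\begin{lemma}\label{lem:normal}
Every expression is provably equal to a normal one.
\end{lemma}
\begin{proof}
Define \emph{trees} inductively: $1$ and all guarded normal expressions are
trees, a sum of trees is a tree, and $\tau u$ is a tree if $u$ is an
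unguarded tree. Recall that provable equality preserves guardedness.

Every normal expression equals a tree, by structural induction. Guarded
expressions, $1$, $\tau=\tau1$ and sums are immediate. For an unguarded
product $ef$, replace $e$ by a tree and distribute $f$ over it with A5, A6
and A8. The leaves become guarded normal expressions $gf$, or copies of $f$,
which equals an unguarded tree. Stars are trees after one use of K1 or FU.

It now suffices to normalize the star of a tree. By K2 the tree may be taken
to be $y+\sum_{i=1}^n\tau u_i$, with $y$ guarded and normal and the $u_i$
unguarded trees. If $n=0$ the star is normal. Otherwise C1 reduces to $n=1$.
As long as $u_1$ has a summand $\tau u$ with $u$ an unguarded tree, replace
that summand by $u$, using C2. This keeps $u_1$ an unguarded tree and
removes one of its $\tau$-nodes. In the end $u_1=1+z$ with $z$ guarded and
normal, and the star is $L(y,z)$.
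\end{proof}

\subsection{Saturation}

\begin{definition}
Let $M$ be a set of \emph{states}. For $V\subseteq M$ put
$\In(V)=A_\tau\times V$. The elements of $\In(M)\cup\{\tick\}$ are called
\emph{moves}, and $\tau_m$ abbreviates the move $(\tau,m)$. A \emph{system}
on $M$ assigns to each state $m$ a finite set $T(m)$ of moves, in such a way
that the relation $\{(m,n)\mid\tau_n\in T(m)\}$ has no cycles or loops. The
reflexive and transitive closure of this relation is written $\Rightarrow$.

A state $m$ \emph{covers} a set $K$ of moves if
$K\subseteq T(m)\cup\{\tau_m\}$. If in addition $\tau_m\in K$, then $K$ is
\emph{lazy for} $m$.
\end{definition}

The relation $\Rightarrow$ on states is a partial order, and
\begin{equation}\label{eq:cover}
\text{if $m$ covers $K$ and $\tau_n\in K$, then $m\Rightarrow n$.}
\end{equation}
In particular, a set is lazy for at most one state.

\begin{definition}
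A \emph{valuation} $X$ assigns an expression $X_m$ to each state, and an
expression $X_\tick$, its \emph{exit}, to $\tick$. For a finite set $K$ of
moves, $X(K)$ is the sum of all $\alpha X_m$ with $(\alpha,m)\in K$, plus
$X_\tick$ if $\tick\in K$. A \emph{solution} is a valuation with
$X_m\approx X(T(m))$ for all $m$. A system is \emph{well posed} if it has a
solution with exit $1$, and any two solutions with equal exits agree on all
states up to $\approx$.
\end{definition}

By Lemma~\ref{lem:absorb}, $X(K)$ depends only on the exit and on the
$\approx$-classes of the $X_m$.

\begin{lemma}\label{lem:solutions}
Let $X$ be a solution.
\begin{enumerate}
\item If $K$ is lazy for $m$, then $X(K)\approx X_m$.
\item Multiplying all values of $X$ on the right by an expression $Z$ gives
a solution, denoted $XZ$.
\item If the system is finite and $X_m$ is unguarded, then $m\Rightarrow n$
for some $n$ with $\tick\in T(n)$.
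\end{enumerate}
\end{lemma}
\begin{proof}
The first two statements follow from Lemma~\ref{lem:absorb} and A5--7. For
the third, $X(T(m))$ is unguarded by soundness. So $\tick\in T(m)$, or
$\tau_n\in T(m)$ for some $n$ with $X_n$ unguarded. Repeat this argument;
it ends because there are no $\tau$-cycles.
\end{proof}

Thus, if $t$ is a solution with exit $1$ of a well posed system, then every
solution $X$ satisfies $X_m\approx t_mX_\tick$ for all $m$.

\begin{definition}
The \emph{saturated system} $\Sat$ has the $\bb$-classes as states, and
$T(m)=\bigcup_{p\in m}S(p)\setminus\{\tau_m\}$.
\end{definition}

\begin{lemma}\label{lem:saturated}
$\Sat$ is a system. Moreover, for each $p\in m$:
\begin{enumerate}
\item every move in $T(m)$ belongs to $S(p')$ for some $p'$ that $p$ reaches
by $\tau$-steps within $m$;
\item $S(p)=T(m)$, or $S(p)$ is lazy for $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
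Statement 1 follows from the definition of $\bb$ and the stuttering
property. It shows that $T(m)$ is finite. The state $m$ covers $S(p)$, and
if $\tau_m\notin S(p)$ then $p'=p$ in statement 1; this gives statement 2.
By statement 1, a $\tau$-cycle in $\Sat$ would give a $\tau$-path of
expressions that leaves a class and returns to it. This contradicts the
stuttering property.
\end{proof}

The next proposition is the way back from $\Sat$ to regular expressions.
In the rest of this section I disregard the bracketing of products, as it
affects neither $[p]$ nor $S(p)$.

\begin{proposition}\label{prop:back}
Let $X$ be a solution of $\Sat$. For every normal $e$ and every $q$,
\[
e\,X(S(q))=X(S(eq)).
\]
\end{proposition}
\begin{proof}
Use structural induction on $e$, for all $q$. The cases $0$, $1$, sum and
product are immediate. For $e=\alpha$ we have
$X(S(\alpha q))=\alpha X_{[q]}=\alpha X(S(q))$, by
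Lemmas~\ref{lem:saturated}.2 and~\ref{lem:solutions}.1.

For a star $e$, put $x=X(S(eq))$ and $w=X(S(q))$. If $e$ is $y^*$ with $y$
guarded, then $S(eq)=S(yeq)\cup S(q)$. So $x=yx+w$ by induction, and RSP
gives $x=ew$. If $e$ is $L(y,z)$ with $y,z$ guarded, the soundness of FU
gives
\[
S(eq)=S\bigl(\tau(yeq+zeq+q)\bigr)\cup S(yeq)\cup S(q).
\]
The case of $\tau$ and the induction hypothesis for $y$ and $z$ yield
$x=\tau((y+z)x+w)+yx+w$. Now FRSP gives $x=ew$.
\end{proof}

\subsection{Constructible systems}

Fix a system $M$. A \emph{hub} is a pair $(K,o)$, where $K$ is a finite set
of moves and the \emph{anchor} $o$ is either $\bot$ or a state for which $K$
is lazy. Think of $K$ as the moves offered each time control returns to the
head of a loop. For $\Delta\subseteq M$, a set $E$ of moves is
\emph{available at $\Delta$ over $K$} if
\[
E\subseteq\In(\Delta)\qquad\text{or}\qquad
K\subseteq E\subseteq\In(\Delta)\cup K .
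\]
Availability is preserved by unions and by enlarging $\Delta$.

\begin{definition}\label{def:construction}
A \emph{construction} over a hub $(K,o)$ starts from the set $\Delta=\{o\}$,
or $\Delta=\emptyset$ if $o=\bot$, and extends $\Delta$ in finitely many
steps of the following two kinds.
\begin{itemize}
\item An \emph{action step} adds a state $m$ such that $T(m)$ is available
at $\Delta$ over $K$.
\item A \emph{loop step} consists of a construction over some hub $(K',o')$,
and adds its result $V'$. It requires that
\begin{enumerate}
\item $K'\setminus\In(V')\subseteq E\subseteq K'$ for some $E$ available at
$\Delta$ over $K$, and
\item $o'=\bot$, or $o'\in\Delta$, or $T(o')\subseteq\In(V')\cup K'$.
\end{enumerate}
\end{itemize}
The \emph{result} is the final value $V$ of $\Delta$, and the triple
$(V,K,o)$ is called a \emph{module}. The \emph{size} of a construction is
its number of steps, nested ones included. A system is \emph{constructible}
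if its whole set of states is the result of a construction.
\end{definition}

A \emph{border state} of a set $V\subseteq M$ is an $m\in V$ with
$T(m)\not\subseteq\In(V)$. The anchor of a module $(V,K,o)$ is \emph{open}
if $o\neq\bot$ and $T(o)\not\subseteq\In(V)\cup K$.

\begin{lemma}\label{lem:border}
In a module $(V,K,o)$, every border state $m$ of $V$ covers $K$. Unless $m$
is an open anchor, $T(m)\setminus\In(V)=K\setminus\In(V)$.
\end{lemma}
\begin{proof}
I show by induction on the size that every $m\in\Delta$ other than $o$
satisfies:
\begin{center}
$T(m)\subseteq\In(\Delta)$, \ or \ $m$ covers $K$ and
$T(m)\subseteq\In(\Delta)\cup K$.
\end{center}
This is clear for a state added by an action step. Let $m\notin\Delta$ be
added by a loop step, and suppose $T(m)\not\subseteq\In(V')$. By induction,
or by requirement 2 if $m=o'$, the state $m$ covers $K'$ and
$T(m)\subseteq\In(V')\cup K'=\In(V')\cup E$. If $E\subseteq\In(\Delta)$, the
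first alternative holds for $\Delta\cup V'$. Otherwise
$K\subseteq E\subseteq K'$, and the second holds.

The lemma follows, since $o$ covers $K$ by definition, and
$\tau_m\in\In(V)$ for $m\in V$.
\end{proof}

\begin{lemma}\label{lem:splice}
Let a construction over $(K,o)$ have result $\Delta$. Let $(K',o')$ be a hub
with $K'$ available at $\Delta$ over $K$, and $o'\in\Delta\cup\{\bot\}$.
Then the steps of any construction over $(K',o')$, with result $V'$, can be
appended to the first construction, giving the result $\Delta\cup V'$.
\end{lemma}
\begin{proof}
A set available at $\Delta'$ over $K'$ is a subset of $\In(\Delta')$, or the
union of such a subset with $K'$. So it is available at $\Delta\cup\Delta'$
over $K$, and every step remains valid.
\end{proof}

In particular, constructions over the same hub can be concatenated.

For $U\subseteq M$, let $M|U$ be the system on $U$ in which $m$ has the
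moves $T(m)\cap\In(U)$, together with $\tick$ if $m$ is a border state
of~$U$.

\begin{lemma}\label{lem:restrict}
Let $(V,K,o)$ be a module and $U\subseteq V$. Suppose that some move
$\lambda\notin\In(V)$ belongs to $T(m)$ for all border states $m$ of $U$.
Then $M|U$ is constructible. In particular, $M|V$ is constructible.
\end{lemma}
\begin{proof}
For a set $E$ of moves let $\varphi(E)$ be $E\cap\In(U)$, together with
$\tick$ if $\lambda\in E$. For $m\in U$, the set $\varphi(T(m))$ is the set
of moves of $m$ in $M|U$. The map $\varphi$ preserves unions and inclusions,
and $\varphi(\In(\Delta))=\In(\Delta\cap U)$ for $\Delta\subseteq V$.

Take the construction of $V$. At every nesting level, apply $\varphi$ to all
sets of moves, drop the action steps for states outside $U$, and replace
anchors outside $U$ by $\bot$. All conditions involved are inclusions
between unions of such sets, so this gives a construction of $U$ in $M|U$.

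For $U=V$, take $\lambda\in K\setminus\In(V)$ if there is such a move.
Otherwise $V$ has at most one border state by Lemma~\ref{lem:border}, and a
suitable $\lambda$ exists trivially.
\end{proof}

The following lemma compares solutions of $M$ with those of a module.

\begin{lemma}\label{lem:local}
Let $(V,K,o)$ be a module. Let $K\setminus\In(V)\subseteq H\subseteq K$,
with $\tau_o\in H$ if $o$ is open. For a valuation $X$ of $M$, let $X^H$ be
the valuation of $M|V$ that agrees with $X$ on $V$ and has exit $X(H)$.
\begin{enumerate}
\item If $X$ is a solution of $M$, then $X^H$ is a solution of $M|V$.
\item If $X^H$ is a solution of $M|V$, then $X_m\approx X(T(m))$ for every
$m\in V$, except possibly for a border state $m$ with $\tau_m\in H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Away from the border the two systems have the same equations. At a border
state $m$, the equation of $M|V$ says $X_m\approx X(E)$, where
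$E=(T(m)\cap\In(V))\cup H$. By Lemma~\ref{lem:border}, $m$ covers $E$.
If $\tau_m\in H$, then $E$ is lazy for $m$, and
Lemma~\ref{lem:solutions}.1 gives statement 1 at $m$. Otherwise $m$ is not
an open anchor, and $E=T(m)$.
\end{proof}

\begin{proposition}\label{prop:constructible}
Every state of $\Sat$ lies in the result of a construction over
$(\{\tick\},\bot)$.
\end{proposition}
\begin{proof}
Consider hubs $(K,o)$ in $\Sat$ in which $o$ is the state for which $K$ is
lazy, whenever there is such a state. I claim:
\begin{quote}
If $S(q)$ is available at the result $\Delta$ of a construction over
$(K,o)$, then for each $e$ the construction can be extended so that its
result contains $[e'q]$ for all $e'\in\pder(e)$.
\end{quote}
After this extension $S(eq)$ is available too, since it consists of moves
into these states and, if $e{\downarrow}$, of $S(q)$. Note also that
\begin{equation}\label{eq:known}
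\text{if $\tau_m\in S(q)$ and $m$ covers $S(q)$, then $m\in\Delta$.}
\end{equation}
Indeed, if $\tau_m\notin\In(\Delta)$, then $\tau_m\in K\subseteq S(q)$, so
$K$ is lazy for $m$ and $m=o$.

The claim is proved by structural induction on $e$, for all $K,o,q$. There
is nothing to do for $0$ and $1$, and sums are immediate. For $e=\alpha$ we
need the state $[1q]=[q]$. By Lemma~\ref{lem:saturated}.2, either an action
step adds it or (\ref{eq:known}) applies. For $e=e_1e_2$, apply the
induction hypothesis first to $e_2$ and $q$, and then to $e_1$ and $e_2q$.

Let $e=g^*$. Put $K'=S(g^*q)$, and let $o'$ be the state for which $K'$ is
lazy, or $\bot$ if there is none. The set $K'$ is available over itself. So
the induction hypothesis for $g$ and $g^*q$ gives a construction over
$(K',o')$ whose result $V'$ contains $[g'g^*q]$ for all $g'\in\pder(g)$.
It remains to check that this construction is a valid loop step.

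Requirement 1 holds with $E=S(q)$. For requirement 2, let $o'\neq\bot$.
If $\tau_{o'}\in S(q)$, then $o'\in\Delta$ by (\ref{eq:known}). Otherwise
$o'$ contains an expression $g'g^*q$ with $g'\in\pder(g)$. Since
$\tau_{o'}\notin S(q)$, every expression $p$ that it reaches by $\tau$-steps
within $o'$ has the same form, and so $S(p)\subseteq\In(V')\cup K'$.
Lemma~\ref{lem:saturated}.1 gives $T(o')\subseteq\In(V')\cup K'$.

Finally, for a class $[p]$, apply the claim to the hub $(\{\tick\},\bot)$,
with $q=1$ and $e=\tau p$.
\end{proof}

\subsection{Solving constructible systems}

\begin{lemma}[Splitting]\label{lem:split}
A constructible system $M$ with at least two states has modules
$(V_1,K_1,o_1)$ and $(V_2,K_2,o_2)$ with the following properties, where
$U=V_1\cap V_2$.
\begin{itemize}
\item[(a)] $M=V_1\cup V_2$, and $V_1,V_2\neq M$.
\item[(b)] If $U\neq\emptyset$, then $K_1\not\subseteq\In(V_2)$ and
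$K_2\not\subseteq\In(V_1)$.
\item[(c)] Every border state of $U$ is a border state of both $V_1$ and
$V_2$, and so covers $K_1$ and $K_2$.
\item[(d)] If $\tick\in K_2$, then $\tick\in K_1\subseteq K_2$, and $K_1$ is
not lazy for any state outside $V_1$.
\item[(e)] If $o_2$ is open, then $o_2\in V_1$.
\item[(f)] If $o_1$ is open and $o_1\in V_2$, then $\tau_{o_1}\in K_2$.
\end{itemize}
\end{lemma}
\begin{proof}
Among all constructions of $M$, over any hub, choose one of least size. Let
its hub be $(K_1,o_1)$. If $K_1$ is lazy for some state, we may take that
state as the anchor, since this only enlarges the sets $\Delta$. There is at
least one step. Let $V_1$ be the result before the last step. If the last
step is a loop step, let $(V_2,K_2,o_2)$ be its module. If it is an action
step for $m$, take the module $(\{m\},T(m),\bot)$.

Property (a) follows from minimality and $|M|\geq2$. If $U\neq\emptyset$,
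the last step is a loop step. Were $K_2\subseteq\In(V_1)$, we would have
$o_2\in V_1\cup\{\bot\}$, and by Lemma~\ref{lem:splice} that step could be
replaced by its inner steps. Were $K_1\subseteq\In(V_2)$, the construction
of $V_1$ could likewise be appended to that of $V_2$. Either way we would
obtain a smaller construction of $M$. This proves (b).

A border state $m$ of $U$ is a border state of some $V_i$, and hence covers
$K_i$. Let $j$ be the other index. As $K_i\not\subseteq\In(V_j)$ and
$\tau_m\in\In(V_j)$, it is a border state of $V_j$ too. This proves (c).
If $\tick\in K_2$, then $\tick$ belongs to a subset of $K_2$ that is
available at $V_1$ over $K_1$. With the choice of $o_1$, this gives (d).
Property (e) is requirement 2 of a loop step.

Suppose that (f) fails. Then $o_1\in U$ is open and $\tau_{o_1}\notin K_2$.
So $o_1\neq o_2$, and $T(o_1)\subseteq\In(V_2)\cup K_2$ by
Lemma~\ref{lem:border}. By (d), $\tick\notin K_2$. Hence
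$\tick\notin T(o_1)$, and so $\tick\notin K_1$. Moreover $o_2$ is not open.
For otherwise $o_1$ and $o_2$ would both be border states of $U$, and (c)
and (\ref{eq:cover}) would give $o_1\Rightarrow o_2\Rightarrow o_1$. Now
interchange the two modules. Properties (a)--(c) are symmetric, (e) holds
because $o_1\in V_2$, and (d) and (f) hold vacuously.
\end{proof}

\begin{proposition}\label{prop:wellposed}
Every constructible system is well posed.
\end{proposition}
\begin{proof}
Use induction on the number of states. The empty system is trivial. With a
single state $m$, the equation reads $X_m\approx sX_m+w$, where $s$ is a sum
of observable actions and $w$ is $X_\tick$ or $0$. The flat iteration
$s^*w$ solves it. Conversely, for a solution $X$, the expression
$y=sX_m+w$ satisfies $y\approx X_m$ and therefore $y=sy+w$. So
$X_m\approx s^*w$ by RSP.

Now let $M$ have at least two states, and split it by
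Lemma~\ref{lem:split}. The systems $M|V_1$ and $M|V_2$ are constructible by
Lemma~\ref{lem:restrict}. So is $M|U$: if $U\neq\emptyset$, any
$\lambda\in K_2\setminus\In(V_1)$ satisfies the hypothesis of that lemma for
the first module, by (b) and (c). By induction all three are well posed.
Let $t^i$ be a solution of $M|V_i$ with exit $1$.

\medskip\noindent\emph{Notation.}
Write $o$ for $o_1$. For a set $E$ of moves put $E|_i=E\cap\In(V_i)$ and
$E|_U=E\cap\In(U)$. For a condition $\Phi$, let $\langle\Phi\rangle x$ be
$x$ if $\Phi$ holds, and $0$ otherwise. The moves by which each hub enters
the other module are collected in
\[
I=(K_1\setminus\In(V_1))|_2,\qquad G=K_2|_1 .
\]
Let $H_1$ be $K_1\setminus\In(V_1)$, together with $\tau_o$ if $o$ is open.
Let $H_2$ be $G\cup H_1$ if $\tick\in K_2$, and $G$ otherwise. By (a), (d)
and (e), each $H_i$ meets the hypotheses of Lemma~\ref{lem:local} for the
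$i$-th module. Define
\[
c=t^1(G)+\langle\tick\in K_2\rangle1,\qquad d=t^2(I)\,c,
\]
and, if $o$ is open,
\[
g=t^1(T(o)|_1)+t^2(T(o)|_2)\,c .
\]
In that case $I\subseteq T(o)|_2$, and so $d\le g$.

\medskip\noindent\emph{Step 1: $d$ and $g$ are guarded.}
By Lemmas~\ref{lem:solutions}.3 and~\ref{lem:border}, if $t^i_m$ is
unguarded then $m\Rightarrow n$ for some $n\in V_i$ that covers $K_i$.

Suppose $t^2_m\,c$ is unguarded, and take $m\Rightarrow n'$ with $n'$
covering $K_2$. If $\tick\in K_2$, then $n'$ covers $K_1$ by (d). Otherwise
$t^1(G)$ is unguarded, so $t^1_k$ is unguarded for some $\tau_k\in G$, and
$n'\Rightarrow k$ by (\ref{eq:cover}). In both cases, therefore,
$m\Rightarrow n$ for a state $n$ that covers $K_1$, where $n\in V_1$ or
$\tick\in K_2$.

If $d$ were unguarded, there would be such $m$ and $n$ with $\tau_m\in I$.
Then $n\Rightarrow m$ by (\ref{eq:cover}), so $n=m\notin V_1$, and $K_1$ is
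lazy for this state. This contradicts (d). If $g$ were unguarded, there
would be a $\tau_m\in T(o)$ and a state $n$ covering $K_1$ with
$m\Rightarrow n$. As $n\Rightarrow o$ by (\ref{eq:cover}), this is a
$\tau$-cycle.

\medskip\noindent\emph{Step 2: a single equation.}
Given an expression $Z$, put $z_0=\langle\tick\in K_1\rangle Z$ and, if $o$
is open, $z_1=\langle\tick\in T(o)\rangle Z$. Note that $z_0\le z_1$.
I claim that
\begin{equation}\label{eq:glue}
Z_1=dZ_1+z_0+\langle o\text{ open}\rangle\,\tau(gZ_1+z_1)
\end{equation}
has exactly one solution $Z_1$, up to provable equality.

If $o$ is not open, this follows from K1 and RSP. If $o$ is open, and
$\tick\in K_1$ or $\tick\notin T(o)$, then $z_0=z_1$. As $d+g=g$, the claim
follows from FU and FRSP, with $Z_1=L(d,g)z_0$. In the remaining case
$z_0=0$ and $z_1=Z$. By K1 and RSP, (\ref{eq:glue}) is then equivalent to
$Z_1=d^*\tau r$, where $r=gZ_1+Z$. This implies $r=(gd^*\tau)r+Z$, so
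$r=(gd^*\tau)^*Z$ by RSP. Conversely, $Z_1=d^*\tau(gd^*\tau)^*Z$ is a
solution, by K1.

\medskip\noindent\emph{Step 3: uniqueness.}
Let $X$ be a solution of $M$ with exit $Z$, and put $Z_i=X(H_i)$. By
Lemma~\ref{lem:local}.1, $X_m\approx t^i_mZ_i$ for all $m\in V_i$. Hence
$Z_2=cZ_1$ and $X(I)=dZ_1$. If $o$ is open, also
$X_o\approx X(T(o))=gZ_1+z_1$. So $Z_1$ satisfies (\ref{eq:glue}). Thus $Z$
determines $Z_1$ and $Z_2$, and with them all $X_m$ up to $\approx$.

\medskip\noindent\emph{Step 4: two partial solutions.}
Take $Z=1$, let $Z_1$ solve (\ref{eq:glue}), and put $Z_2=cZ_1$. Then
$X^i:=t^iZ_i$ is a solution of $M|V_i$ with exit $Z_i$. By the definitions
of $c$, $d$ and $g$,
\begin{align}
Z_1&=X^2(I)+z_0+\langle o\text{ open}\rangle\,\tau r,\label{eq:z1}\\
Z_2&=X^1(G)+\langle\tick\in K_2\rangle Z_1,\label{eq:z2}
\end{align}
where, if $o$ is open,
\begin{equation}\label{eq:r}
r=X^1(T(o)|_1)+X^2(T(o)|_2)+z_1 .
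\end{equation}
So $r$ is saturated with the moves of $o$ as computed in \emph{both}
modules. Call an expression an \emph{$r$-form} if it equals $\tau r+x$ for
some $x\le r$. By Lemma~\ref{lem:absorb}, every $r$-form is $\approx r$.
For open $o$, the expression $Z_1$ is an $r$-form, and therefore
\begin{equation}\label{eq:anchor}
X^1_o\approx X^1(T(o)|_1)+Z_1\approx r .
\end{equation}

\medskip\noindent\emph{Step 5: $X^1$ and $X^2$ agree on $U$.}
Put $W=Z_2+X^2(I)$. As $M|U$ is well posed, it suffices to show that both
$X^1$ and $X^2$, restricted to $U$ and given the exit $W$, are solutions of
$M|U$. Only a border state $m$ of $U$ needs attention. By (c) we know that
\[
X^i_m\approx y_i:=X^i(T(m)|_i)+Z_i,
\]
and we have to show that
\[
X^i_m\approx w_i:=X^i(T(m)|_U)+W .
\]

Consider $i=2$. If $m$ is not an open anchor of the first module, then
$T(m)|_2=T(m)|_U\cup I$ by Lemma~\ref{lem:border}, and so $y_2=w_2$.
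Otherwise $m=o$. Then $\tau_o\in G$ by (f), and
$G\subseteq T(o)|_1\cup\{\tau_o\}$ by (c). By (\ref{eq:z2}) and
(\ref{eq:anchor}), $Z_2$ is an $r$-form. Hence so are $y_2$ and $w_2$, and
$y_2\approx r\approx w_2$.

Consider $i=1$. By (\ref{eq:z2}),
\[
w_1=X^1(T(m)|_U\cup G)+\langle\tick\in K_2\rangle Z_1+X^2(I),
\]
where $X^2(I)\le Z_1$ and $G\subseteq T(m)|_1\cup\{\tau_m\}$. If
$\tau_m\in K_2$, it follows that $w_1=\tau X^1_m+x$ for some $x\le y_1$, and
Lemma~\ref{lem:absorb} gives $w_1\approx X^1_m$.

Now suppose $\tau_m\notin K_2$. Then $m\neq o_2$, so
$T(m)\setminus\In(V_2)=K_2\setminus\In(V_2)$ by Lemma~\ref{lem:border}.
Hence $T(m)|_U\cup G=T(m)|_1$. To get $w_1=y_1$ it remains to show
$Z_1\le w_1$. If $\tick\in K_1$, then $\tick\in T(m)$, so $\tick\in K_2$ and
$Z_1$ is a summand of $w_1$. Otherwise $z_0=0$, and the only summand of
(\ref{eq:z1}) still to be considered is $\tau r$, for open $o$. In that case
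$m\neq o$ by (f). As $m$ covers $K_1$, we have $\tau_o\in T(m)|_1$, and
$\tau r=\tau X^1_o\le w_1$ by (\ref{eq:anchor}).

\medskip\noindent\emph{Step 6: existence.}
Let $X$ agree with $X^1$ on $V_1$ and with $X^2$ on $V_2\setminus V_1$, and
give it the exit $1$. By Step 5, $X_m\approx X^i_m$ for all $m\in V_i$.
By (\ref{eq:z1}), (\ref{eq:z2}) and (\ref{eq:anchor}), $X(H_i)=Z_i$. So
Lemma~\ref{lem:local}.2 applies to both modules.

For $V_1$ it gives the equations of all states except an open $o$. For that
state, $X_o\approx r=X(T(o))$ by (\ref{eq:anchor}) and (\ref{eq:r}). For
$V_2\setminus V_1$ it gives the equations of all states. Indeed, if such a
state $m$ has $\tau_m\in H_2$, then $\tick\in K_2$ and $\tau_m\in K_1$.
Were $m$ a border state of $V_2$, it would cover $K_2\supseteq K_1$, so
$K_1$ would be lazy for $m$, contrary to (d). Hence $X$ is a solution
of~$M$.
\end{proof}

\begin{theorem}\label{thm:main}
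For all regular expressions $e$ and $f$ over $A_\tau$,
\[
e\bc f\quad\Longleftrightarrow\quad\E\vdash e=f .
\]
\end{theorem}
\begin{proof}
Soundness is Proposition~\ref{prop:sound}.

Let $V$ be the result of a construction in $\Sat$ over $(\{\tick\},\bot)$.
By Lemma~\ref{lem:border}, each state of $V$ has the same moves in $\Sat|V$
as in $\Sat$. By Lemma~\ref{lem:restrict} and
Proposition~\ref{prop:wellposed}, $\Sat|V$ is well posed. The union of two
such sets is again such a set, by Lemma~\ref{lem:splice}. Its solution
restricts to solutions of both parts, so the solutions with exit $1$ of all
these systems agree up to $\approx$. By
Proposition~\ref{prop:constructible} the sets $V$ exhaust $\Sat$. Hence
$\Sat$ has a solution $X$ with exit $1$.

Now let $e\bc f$. By Lemma~\ref{lem:normal} and soundness we may assume that
$e$ and $f$ are normal. Since $S(e)=S(f)$, Proposition~\ref{prop:back} with
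$q=1$ gives
\[
e=X(S(e))=X(S(f))=f.\qedhere
\]
\end{proof}

\section{Unguarded Iteration}\label{sec:unguarded}

The normal forms above still contain the unguarded loops $L(y,z)$, and the
saturated processes were never written as expressions. This section shows
that neither feature can be avoided. The obstruction is of the kind found in
\cite{Bos97} for a cycle of two terminating states.

\begin{lemma}\label{lem:common}
For every nonempty closed path in $\pder(f)$ there is an action $\alpha$
such that all terminating expressions on the path have an
$\alpha$-transition.
\end{lemma}
\begin{proof}
Use structural induction on $f$. For $0$, $1$ and single actions there are
no such paths. For a sum, the path lies in the proper derivatives of one
summand. For $f_1f_2$, a path that meets $\pder(f_2)$ lies within it. Any
other path arises from a closed path in $\pder(f_1)$ by appending $f_2$, and
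$f_1'f_2$ terminates only if $f_1'$ does. For $g^*$, the expression $g$ has
some transition, and every terminating $g'g^*$ has a transition with the
same label.
\end{proof}

\begin{theorem}\label{thm:unguarded}
Let $a,b\in A$ be distinct. Every expression that is branching bisimilar to
$(\tau(1+a(1+b)))^*$ has a $\tau$-cycle among its derivatives.
\end{theorem}
\begin{proof}
The given expression and its derivatives fall into two classes $m$ and $n$,
with
\[
T(m)=\{\tick,(a,n)\},\qquad T(n)=\{\tick,(b,m),(\tau,m)\}.
\]
Suppose that $f\in m$ has no $\tau$-cycle among its derivatives. Choose a
strongly connected component $C$ of $\pder(f)$ that no transition leaves.
By Lemma~\ref{lem:saturated}.1, $C$ meets both classes. Following
$\tau$-steps within each class for as long as possible, we find $p,q\in C$
with $S(p)=T(m)$ and $S(q)=T(n)$. They lie on a common closed path, and both
terminate, but they have no action in common. This contradicts
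Lemma~\ref{lem:common}.
\end{proof}

An expression in which all star bodies are guarded has no $\tau$-cycles, and
neither has one that is strongly bisimilar to a state of $\Sat$. So regular
expressions are closed neither under the elimination of unguarded iteration
nor under saturation.

Theorem~\ref{thm:unguarded} rules out the customary reduction to RSP. It
does not show that FRSP is independent of the rest of $\E$, and I leave that
question open. The case of $\eta$-congruence is not treated here either.

\begin{thebibliography}{99}

\bibitem{AFGI96} L.~Aceto, W.J.~Fokkink, R.J.~van Glabbeek and
A.~Ing\'olfsd\'ottir. Axiomatizing prefix iteration with silent steps.
\emph{Information and Computation} 127(1):26--40, 1996.

\bibitem{BBK87} J.C.M.~Baeten, J.A.~Bergstra and J.W.~Klop. On the
consistency of Koomen's fair abstraction rule. \emph{Theoretical Computer
Science} 51:129--176, 1987.

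\bibitem{Bas96} T.~Basten. Branching bisimilarity is an equivalence indeed!
\emph{Information Processing Letters} 58(3):141--147, 1996.

\bibitem{BBP94} J.A.~Bergstra, I.~Bethke and A.~Ponse. Process algebra with
iteration and nesting. \emph{The Computer Journal} 37(4):243--258, 1994.

\bibitem{Bos97} D.J.B.~Bosscher. \emph{Grammars Modulo Bisimulation}.
PhD thesis, University of Amsterdam, 1997.

\bibitem{BW98} A.~Br\"uggemann-Klein and D.~Wood. One-unambiguous regular
languages. \emph{Information and Computation} 140(2):229--253, 1998.

\bibitem{FZ94} W.J.~Fokkink and H.~Zantema. Basic process algebra with
iteration: completeness of its equational axioms. \emph{The Computer
Journal} 37(4):259--267, 1994.

\bibitem{vG93} R.J.~van Glabbeek. A complete axiomatization for branching
bisimulation congruence of finite-state behaviours. In \emph{MFCS'93},
LNCS 711, pages 473--484, 1993.

\bibitem{vG97} R.J.~van Glabbeek. Axiomatizing flat iteration. In
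\emph{CONCUR'97}, LNCS 1243, pages 228--242, 1997.

\bibitem{GW96} R.J.~van Glabbeek and W.P.~Weijland. Branching time and
abstraction in bisimulation semantics. \emph{Journal of the ACM}
43(3):555--600, 1996.

\bibitem{Gr22} C.~Grabmayer. Milner's proof system for regular expressions
modulo bisimilarity is complete. In \emph{LICS 2022}. arXiv:2209.12188.

\bibitem{GF20} C.~Grabmayer and W.J.~Fokkink. A complete proof system for
1-free regular expressions modulo bisimilarity. In \emph{LICS 2020}.
arXiv:2004.12740.

\bibitem{Mi84} R.~Milner. A complete inference system for a class of regular
behaviours. \emph{Journal of Computer and System Sciences} 28(3):439--466,
1984.

\bibitem{Sew94} P.~Sewell. Bisimulation is not finitely (first order)
equationally axiomatisable. In \emph{LICS 1994}, pages 62--70.

\end{thebibliography}

\end{document}
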